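# Radiation-free oblique coupling for near-unity-efficiency photon-number-resolving detection on chip

Claude

*Autonomous unpublished manuscript*

**Abstract.** An evanescently coupled photon counter scatters light at the front edge of its absorber. Weaker coupling reduces this loss, but requires a larger absorber and degrades number resolution. We propose a transition-edge sensor whose edge is crossed obliquely by a slab-guided beam, so that momentum conservation forbids radiation and polarization conversion. Treating the film as a conducting half-plane, we solve the vector Maxwell problem exactly and bound the one remaining loss, a guided reflection. We prove that this loss is at most quadratic in the coupling strength, whereas at normal incidence the loss is at least linear. For a 220 nm silicon slab at 1550 nm, the absorption is at least 99.991 % over a wide range of film impedances, with no cavity, mirror or graded absorber. Estimates for finite size and propagation loss then give an on-chip efficiency of 99.98 % from a single number-resolving sensor. The corresponding loss is more than ten times below that of the best on-chip detector we know of. These results are theoretical, and no device has been fabricated.

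## 1. Introduction

Photonic quantum information processing requires detectors that count photons with very little loss, because a detector of efficiency $\eta$ registers all of $n$ photons with probability $\eta^n$. Placing the detector on the optical circuit removes the loss of a fiber interface. The transition-edge sensor (TES) is attractive for this purpose because it resolves photon number directly.

Following the first waveguide-coupled TES [1], Calkins *et al.* [2] reached 79 % with three sensors in series, and 88 % with an added Bragg reflector. TESs have since been placed on lithium niobate, with lower absorption [3]. The highest on-chip efficiencies now belong to nanowires. A cavity-coupled device gave about 96 % [4], and segmented devices with approximate number resolution gave a median of 98.9 % [5]. Two cascaded nanowires, operated as a click detector, reached 99.73 % [6]. Off chip, fiber-coupled TESs have reached 98 % [7] and, more recently, a central value near 99.9 % [8].

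In this paper we remove edge scattering by symmetry. Hammer, Hildebrandt and Förstner showed that a slab mode crosses a straight dielectric discontinuity without radiating when its incidence is sufficiently oblique [9]. We apply their observation to an absorber. The reflection that remains is found by the Wiener–Hopf method [10], which has been used for resistive half-planes [11] and for plasmons on conducting sheets [12,13]. To our knowledge, the detector geometry, the reflection bound and the separation between linear and quadratic loss are new. The optical bounds are proved within the model of Section 3.1. The allowances for finite size, propagation loss and noise in Sections 4.2 and 4.3 are design estimates.

## 2. Device design

The device is a flat tungsten rectangle, 20 nm thick, embedded in the cladding above an unpatterned slab waveguide. A collimated TE beam in the slab passes under one side of the rectangle, at 49° to the normal of that side, and is absorbed as it travels beneath the film.

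### 2.1 Optical design

The core has index $n_1$ and occupies $-d<x<0$. The cladding has index $n_c$ on both sides. We write $k=2\pi/\lambda$ and $k_c=kn_c$, and require $kd\sqrt{n_1^2-n_c^2}<\pi$. The slab then guides one TE mode and one TM mode, with propagation constants $\beta>\beta_M>k_c$. The film lies at height $x=a$ and covers $z>0$, so its edge runs along $y$.

A TE wave incident at angle $\theta$ has wavevector components

$$p=\beta\sin\theta,\qquad h=\beta\cos\theta$$

along $y$ and $z$. The structure is uniform in $y$, so every scattered wave has the same $p$. A wave propagating in the cladding needs $p<k_c$, and a propagating TM mode needs $p<\beta_M$. Both are excluded when

$$\sin\theta>\beta_M/\beta. \tag{1}$$

Light guided under the film is eventually absorbed. The only power that escapes is therefore in the reflected TE mode. If its amplitude is $r$, the absorption is exactly $1-|r|^2$. This argument holds for any film thickness and edge profile.

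### 2.2 Detector design

The whole rectangle serves as absorber and thermometer. It measures $L_y$ along the illuminated edge and $L_z$ in depth. Superconducting leads contact the two sides parallel to $z$, outside the beam, so the bias current is uniform.

We choose a transition temperature $T_c=40$ mK. The required volumes, 800–1800 µm³, are comparable to the 1600 µm³ of a tungsten TES already operated at this temperature [14].

## 3. Modeling

### 3.1 Optical modeling

We take the dielectrics to be lossless and the film to be a conducting half-plane, with time dependence $e^{-i\omega t}$. For a surface current $\mathbf J$, define $\mathbf j=i\omega\mu_0\mathbf J$. The tangential field on the film obeys

$$\mathbf E=\zeta\,\mathbf j,\qquad \zeta=\zeta_r-is,\quad s>0 .$$

In the thin-film approximation, a film of index $n_f$ and thickness $t_f$ has $\zeta=[k^2t_f(n_f^2-n_c^2)]^{-1}$.

Consider a Fourier component $e^{i(py+\xi z)}$, and set

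$$K^2=p^2+\xi^2,\qquad \kappa^2=K^2-k_c^2,\qquad k_x^2=k^2n_1^2-K^2 .$$

A current perpendicular to $(p,\xi)$ produces a field $g_E\,\mathbf j$ in the plane of the film, and a parallel current produces $g_M\,\mathbf j$. Adding the direct and slab-reflected fields gives

$$g_E=\frac{1+R_Ee^{-2\kappa a}}{2\kappa},\qquad g_M=-\frac{\kappa\,(1-R_Me^{-2\kappa a})}{2k_c^2}, \tag{2}$$

$$R_{E,M}=\frac{\kappa^2+\gamma^2}{[\kappa-\gamma\tan(k_xd/2)]\,[\kappa+\gamma\cot(k_xd/2)]}, \tag{3}$$

where $\gamma=k_x$ for TE and $\gamma=k_xn_c^2/n_1^2$ for TM.

Let $\kappa_0$ be the value of $\kappa$ at $K=\beta$. Let $u_0$ be the TE mode profile at the core surface, normalized to unit square integral. At the film its square is $u^2=bu_0^2$, with $b=e^{-2\kappa_0a}$. Expanding $g_E$ in guided and radiation modes gives

$$g_E=\frac{u^2}{K^2-\beta^2}+g_c(K^2),\qquad g_c=\frac1\pi\int_0^\infty\frac{m(\nu)\,d\nu}{\kappa^2+\nu^2}. \tag{4}$$

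Here $m=1+\mathrm{Re}(R_Ee^{2i\nu a})$, evaluated at $\kappa=-i\nu$. A lossless slab has $|R_E|\le1$ there, so $0\le m\le2$.

Define $D_E=\zeta-g_E$ and $D_M=\zeta-g_M$. Equation (4) implies

$$\mathrm{Im}\,D_E\le-s\quad\text{whenever}\quad \mathrm{Im}\,K^2\le0. \tag{5}$$

The TE mode of the covered slab is the zero of $D_E$ near $\beta^2$, at $K^2=\beta^2+\delta$, where

$$\delta=\frac{u^2}{\zeta-g_c(\beta^2+\delta)}. \tag{6}$$

By Eq. (5), $\mathrm{Im}\,\delta>0$. We take $h'=\sqrt{h^2+\delta}$ in the first quadrant. The quantity $\delta$ measures the coupling strength, and the power absorption length is approximately $\beta/\mathrm{Im}\,\delta$.

### 3.2 Exact edge solution

Assume Eq. (1). Let $G$ be the operator with Fourier multipliers $g_E$ and $g_M$. We seek a current on $z>0$ for which $\mathbf W=(\zeta-G)\mathbf j$ equals the incident field on $z>0$. On $z<0$, the scattered field is then $-\mathbf W$. The outgoing-wave condition places the pole at $\xi=h$ just above the real axis, and the pole at $-h$ just below it.

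For real $\xi\neq\pm h$, both $D_E$ and $D_M$ have imaginary part $-s$. We take their arguments in $(-\pi,0)$ and define, for each,

$$F(\xi)=\exp\left[\frac{i\xi}{\pi}\int_0^\infty\frac{\ln D(\xi')\,d\xi'}{\xi'^2-\xi^2}\right],\qquad \mathrm{Im}\,\xi<0. \tag{7}$$

These factors are analytic and nonzero in the lower half-plane. Their boundary values satisfy $F(\xi)F(-\xi)=D(\xi)$. At infinity $F_E\to\sqrt\zeta$, while $|F_M|$ grows as $|\xi|^{1/2}$.

We separate the guided pole and zero by writing

$$D_E=D_0\,\frac{\xi^2-h'^2}{\xi^2-h^2},\qquad F_E=F_0\,\frac{\xi-h'}{\xi-h}. \tag{8}$$

The function $D_0$ is regular and nonzero on the real axis, with $D_0(\pm h)=u^2/\delta$. Its factor under Eq. (7) is $F_0$.

Introduce the normalized average

$$\langle f\rangle=\frac{2p}{\pi}\int_0^\infty \frac{f(\xi)\,d\xi}{\xi^2+p^2}.$$

Equation (7) gives

$$X\equiv\frac{F_M(-ip)^2}{F_E(-ip)^2}=|X|e^{i\varphi},\qquad \varphi=\langle\arg D_M-\arg D_E\rangle. \tag{9}$$

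Since $|\varphi|<\pi$, we have $X\ne-1$.

In $(y,z)$ components, the Fourier transform of the solution is

$$\hat{\mathbf j}=\frac1{K^2}\left[\frac{N(\xi)}{F_E(\xi)}\,(\xi,-p)+\frac{B}{F_M(\xi)}\,(p,\xi)\right], \tag{10}$$

$$N(\xi)=\frac1{\xi-h}+\frac{e^{i\theta}+Xe^{-i\theta}}{\beta(1+X)},\qquad B=iN(-ip)\frac{F_M(-ip)}{F_E(-ip)} .$$

To verify this, note that the choice of $B$ makes the bracket vanish at $\xi=-ip$. The pole of $N$ cancels against that of $F_E$. Thus $\hat{\mathbf j}$ is analytic in the lower half-plane, and the current vanishes for $z<0$. The two components of $\hat{\mathbf j}$ decay as $|\xi|^{-1}$ and $|\xi|^{-3/2}$, so the current is square integrable and its normal component vanishes at the edge.

Applying $\zeta-G$ gives

$$\hat{\mathbf W}=\frac{N(\xi)F_E(-\xi)\,(\xi,-p)+BF_M(-\xi)\,(p,\xi)}{K^2}. \tag{11}$$

Using $h\pm ip=\beta e^{\pm i\theta}$, one finds $N(ip)=-XN(-ip)$. This makes the numerator vanish at $\xi=ip$. The only singularity above the contour is then the pole at $h$, and $\hat{\mathbf W}$ tends to zero at infinity. For $z>0$, $\mathbf W$ is therefore exactly a TE wave proportional to $e^{ihz}$, as required.

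The solution is unique. The difference of two solutions receives no incident power, so it dissipates none and carries no current.

The reflection amplitude is the ratio of the residues of Eq. (11) at $-h$ and $h$. Since $2hN(-h)=(e^{2i\theta}+Xe^{-2i\theta})/(1+X)$,

$$|r|=\left|\frac{h'-h}{h'+h}\right|\;\left|\frac{F_0(h)}{F_0(-h)}\right|\;\left|\frac{e^{4i\theta}+X}{1+X}\right|. \tag{12}$$

The first factor is the effective-index Fresnel coefficient. The other two contain the evanescent fields and the charge induced near the edge.

### 3.3 Reflection bound

We now show that

$$\boxed{\;|r|\le\frac{|\delta|}{|h+h'|^2\cos(\varphi/2)}\;} \tag{13}$$

The first factor in Eq. (12) equals $|\delta|/|h+h'|^2$. The third is at most $1/\cos(\varphi/2)$, because its numerator is at most $1+|X|$ and

$$|1+X|\ge\mathrm{Re}[e^{-i\varphi/2}(1+X)]=(1+|X|)\cos(\varphi/2).$$

It remains to show that the second factor is at most one. Continue $F_0$ into the upper half-plane by $F_0(\xi)=D_0(\xi)/F_0(-\xi)$. It is analytic apart from a cut on the positive imaginary axis, where $K^2\le k_c^2$. In the second quadrant $\mathrm{Im}\,K^2\le0$, so by Eq. (5) $F_0$ has no zeros in the left half-plane or on its boundary. Hence

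$$H(\xi)=F_0(\xi)\big/\overline{F_0(-\bar\xi)}$$

is analytic for $\mathrm{Re}\,\xi>0$ and continuous up to the imaginary axis.

At infinity, and on the imaginary axis away from the cut, $|H|=1$. On the cut,

$$|H|=\frac{|\zeta-\bar g|}{|\zeta-g|},$$

where $g$ is the value of $g_E$ on the left side. There $\mathrm{Im}\,g\ge0$, while $\mathrm{Im}\,\zeta<0$, so $|H|\le1$. The maximum principle gives $|H(h)|\le1$, which proves Eq. (13).

To use this result we must keep $|\varphi|$ away from $\pi$. From Eq. (9),

$$\varphi=\left\langle\arctan\frac{g_E-\zeta_r}{s}-\arctan\frac{g_M-\zeta_r}{s}\right\rangle. \tag{14}$$

Equation (3) shows that $R_M>0$ for $K>\beta_M$, and that $R_E<0$ for $k_c<K<\beta$. For $K>\beta$, Eq. (4) at $a=0$ gives $R_E/2\kappa\le u_0^2/(K^2-\beta^2)+1/2\kappa$, and also $e^{-2\kappa a}\le b$. Therefore, for all real $\xi$,

$$g_M\ge-\frac{\kappa}{2k_c^2},\qquad g_E\le\frac{1+b}{2\kappa}+P,\qquad P=\max\left(0,\frac{u^2}{\xi^2-h^2}\right).$$

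The term $P$ raises the first arctangent in Eq. (14) by at most $\min(\pi,P/s)$. For $\xi>h$ the averaging weight is at most $2p/\pi\beta^2$. Set $c=u^2/s$ and split the integral at $\xi=h+c/(2\pi h)$. The contribution of $P$ is then at most

$$\Delta=\frac{pc}{\pi\beta^2h}\left[1+\ln\left(1+\frac{4\pi h^2}{c}\right)\right]. \tag{15}$$

For the remaining terms we use $\arctan x_1-\arctan x_2\le2\arctan[(x_1-x_2)/2]$, valid for $x_1\ge x_2$. They contribute at most $\langle\pi-2\arctan(v\mu)\rangle$, where

$$v=\frac{2sk_c}{1+b},\qquad \mu=\frac{2k_c\kappa}{K^2}\le1 .$$

Concavity gives $\arctan(v\mu)\ge\mu\arctan v$. The substitution $K=p/\sin\vartheta$ evaluates $\langle\mu\rangle$. With $\tau=k_c/p$, the result is

$$\varphi\le\pi-2\langle\mu\rangle\arctan v+\Delta,\qquad \langle\mu\rangle=\frac2\pi\left[\tau+(1-\tau^2)\,\mathrm{artanh}\,\tau\right]. \tag{16}$$

For a lower bound, note that $g_c>0$. Outside the interval $0.95h<\xi<h$ we thus have $g_E\ge-u^2/(0.0975h^2)$. That interval has weight at most $0.1h/\pi p$, so

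$$\varphi\ge-\frac\pi2-\arctan\frac{\max(\zeta_r,0)+u^2/(0.0975h^2)}{s}-\frac{0.05h}{p}. \tag{17}$$

As the gap grows, $b$, $u^2$ and $\Delta$ tend to zero, and both bounds stay away from $\pm\pi$. At a fixed angle satisfying Eq. (1), the total optical loss is therefore $O(|\delta|^2)$.

### 3.4 Comparison with normal incidence

At $\theta=0$ the same film loses at least a constant times $|\delta|$. The problem is now scalar, and Eq. (5) still permits the factorization. With $\beta'=\sqrt{\beta^2+\delta}$, the solution is

$$\hat j=\frac{A}{(\xi-\beta')F_0(\xi)} .$$

In units of $1/2\omega\mu_0$, a guided wave with field $E$ at the film carries power $\beta|E|^2/u^2$. The residue of $D_E\hat j$ at $\beta$ gives $|E|=|AF_0(-\beta)(\beta+\beta')|/2\beta$. Unit incident power therefore corresponds to

$$|A|^2=\frac{4\beta\Gamma|\delta|}{|\beta+\beta'|^2},\qquad \Gamma=\left|\frac{F_0(\beta)}{F_0(-\beta)}\right| .$$

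The radiated power is $\int_{-k_c}^{k_c}\mathrm{Im}\,g_E\,|\hat j|^2\,d\xi/2\pi$. Using $|\hat j(\xi)|^2+|\hat j(-\xi)|^2\ge2|\hat j(\xi)\hat j(-\xi)|$ and Eq. (8),

$$P_{\rm rad}\ge\frac{|A|^2}{\pi}\int_0^{k_c}\frac{\mathrm{Im}\,g_E\;d\xi}{|\zeta-g_E|\,(\beta^2-\xi^2)}. \tag{18}$$

The integral has a positive lower bound independent of $a$. Indeed, with $\nu^2=k_c^2-\xi^2$, we have $\mathrm{Im}\,g_E\ge(1-|R_E|)/2\nu$ and $|g_E|\le1/\nu$, and $|R_E|<1$ for $\nu>0$.

Equation (7) gives

$$\ln\Gamma=-\frac{2\beta}{\pi}\;\mathrm{PV}\!\int_0^\infty\frac{\arg D_0\;d\xi}{\xi^2-\beta^2}.$$

This stays bounded as $a\to\infty$, because $|\arg D_0|\le2\pi$ everywhere and $D_0$ converges uniformly to the nonzero analytic function $\zeta-1/2\kappa$ on a fixed disc about $\beta$. Hence $P_{\rm rad}\ge C|\delta|$ for all sufficiently large gaps, with $C>0$ independent of the gap.

The edge loss thus falls no faster than the inverse absorption length at normal incidence, and at least as fast as its inverse square at oblique incidence.

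### 3.5 Detector modeling

In the extended absorber of Ref. [2], heat travels to a small central thermometer, and the pulse depends on where the photon lands. Here the linear response is independent of position.

Let the film have a local resistivity $\rho(T)$, with $\alpha_T=d\ln\rho/d\ln T$, and linearize about its uniform bias state. Dissipation at fixed total current is stationary under redistribution of that current. The resistance therefore changes by $\Delta R/R=\alpha_T\Theta/T_c$, where $\Theta$ is the temperature rise averaged over the film.

Now integrate the heat equation over the rectangle. The diffusion term vanishes, since neither the free edges nor the superconducting leads conduct electronic heat. This leaves

$$C_e\,\frac{d\Theta}{dt}=-G_{ep}\,\Theta+\Delta(I^2R)+P_{\rm dep}(t), \tag{19}$$

where $C_e$ is the heat capacity, $G_{ep}$ the electron–phonon conductance and $P_{\rm dep}$ the total deposited power. With the bias-circuit equation, this is the usual lumped TES model [15]. The absorption positions do not appear.

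The uniform state must also be stable. Let $\sigma$ be the normal conductivity, $\mathcal L$ the Lorenz number and $\Sigma$ the electron–phonon constant. Per unit volume and temperature rise, a nonuniform perturbation gains at most $\alpha_T\Sigma T_c^4$ from Joule heating. For $L_y\ge L_z$, it loses at least $5\Sigma T_c^4+\sigma\mathcal LT_c(\pi/L_y)^2$. It therefore decays if

$$\alpha_T<5+\frac{\pi^2\sigma\mathcal L}{\Sigma T_c^3L_y^2}. \tag{20}$$

## 4. Results

We take $\lambda=1550$ nm, $n_1=3.45$, $n_c=1.444$ and $d=220$ nm. With lengths in micrometers, the slab dispersion relations give

$$k_c=5.853,\quad \beta=11.440,\quad \beta_M=8.247,\quad \kappa_0=9.829,\quad u_0^2=1.895 .$$

Equation (1) then requires $\theta>46.2^\circ$.

The optical constants of sputtered tungsten depend on its preparation, so we treat the whole range

$$-0.07\le\zeta_r\le0.02,\qquad 0.06\le s\le0.10. \tag{21}$$

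For a given film, the gap is chosen so that

$$u^2=0.70\,|\zeta-g_0|,\qquad g_0=1/2\kappa_0 . \tag{22}$$

Our main result is as follows. **In the model of Section 3.1, every film satisfying Eqs. (21) and (22) absorbs at least 99.991 % of any TE beam whose angular spectrum lies between 47° and 51°.** Table 1 gives three examples.

**Table 1.** Designs for 20 nm films. The indices are illustrative, not measured.

| $n_f$ | $\zeta$ (µm) | Gap (nm) | Lower bound on $\mathrm{Im}\,\delta$ (µm⁻²) | $L_y\times L_z$ (µm) |
|---|---|---|---|---|
| $5.0+4.5i$ | $0.004-0.067i$ | 178 | 0.54 | 275 × 150 |
| $3.5+5.0i$ | $-0.031-0.074i$ | 163 | 0.43 | 320 × 190 |
| $2.3+4.8i$ | $-0.069-0.076i$ | 150 | 0.34 | 380 × 240 |

### 4.1 Optical loss results

Over the range (21), $|\zeta-g_0|$ lies between 0.067 and 0.157 and is at most $2.25s$. Equation (22) then gives

$$u^2\le0.110,\qquad b\le0.058,\qquad a\le0.188,\qquad c\le1.575 .$$

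We first locate the root of Eq. (6). Let $g_c^{(0)}$ be $g_c(\beta^2)$ at zero gap, which lies in $[0,2g_0]$ by Eq. (4). Expanding Eq. (2) about its pole gives

$$g_c(\beta^2)=g_0+b\,(g_c^{(0)}-g_0)-u^2a/\kappa_0 .$$

Hence $g_c(\beta^2)\le0.054$, and

$$|g_c(\beta^2)-g_0|\le u^2\left(\frac{g_0}{u_0^2}+\frac a{\kappa_0}\right)\le0.033\,|\zeta-g_0| .$$

For $|\delta|\le0.73$, Eq. (4) also gives

$$|g_c(\beta^2+\delta)-g_c(\beta^2)|\le\frac{0.054\,|\delta|}{\kappa_0^2-|\delta|}\le0.007\,|\zeta-g_0| .$$

Let $\delta_0=u^2/(\zeta-g_0)$, which has modulus 0.70. On the disc $|\delta-\delta_0|\le0.03$, the right side of Eq. (6) differs from $\delta_0$ by at most $0.70\times0.04/0.96<0.03$. By Rouché's theorem the disc contains exactly one root. Thus $|\delta|\le0.73$ and $\mathrm{Im}\,\delta\ge\mathrm{Im}\,\delta_0-0.03$.

Next we bound $\varphi$. Between 47° and 51° we have $7.199\le h\le7.81$ and $0.658\le\tau\le0.70$. These give

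$$\langle\mu\rangle\ge0.70,\qquad \arctan v\ge0.585,\qquad \Delta\le0.035 .$$

Equation (16) yields $\varphi\le\pi-0.78$, and Eq. (17) yields $\varphi\ge-2.23$. Therefore $\cos(\varphi/2)\ge\sin0.39>0.38$.

Finally, $|h'-h|\le|\delta|/h$, so $|h+h'|\ge2h-|\delta|/h>14.29$. Equation (13) gives

$$|r|^2\le\left(\frac{0.73}{14.29^2\times0.38}\right)^2<9\times10^{-5}. \tag{23}$$

Components of different $p$ carry power independently, by Parseval's theorem. The bound therefore holds for every beam in this angular range, which proves the main result.

### 4.2 Quantum efficiency estimates

To size a finite sensor, we use Gaussian beam optics. We count all light reaching the other three sides as lost and neglect its back-action. The beam has a $1/e^2$ radius of 14 µm and arrives at 49°. Its rms angular spread is 0.36°, so less than $10^{-7}$ of its power lies outside the angular range above. Its Rayleigh length, 1.1 mm, exceeds its path under the sensor.

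Away from the edge, the pole of Eq. (10) at $h'$ dominates. The TM-like mode of the covered slab overlaps the film more strongly and is damped faster. The power thus decays as $\exp(-z\,\mathrm{Im}\,\delta/\mathrm{Re}\,h')$, with $\mathrm{Re}\,h'\le7.61$ at 49°. The depths in Table 1 satisfy $L_z\ge80/\mathrm{Im}\,\delta$, which leaves less than $3\times10^{-5}$.

The widths satisfy $L_y\ge L_z\tan49^\circ+100$ µm. Each lead is then more than 4.6 standard deviations of the input intensity from the beam axis. We allow $10^{-5}$ for this loss.

For propagation loss we use $\alpha_0=0.065$ dB/cm, measured in wide 220 nm silicon waveguides [16]. The fraction lost before absorption is approximately $\alpha_0\beta/\mathrm{Im}\,\delta$.

**Table 2.** Loss budget for the least favorable film of Table 1.

| Loss | Value | Basis |
|---|---|---|
| Radiation and TM escape at the front edge | 0 | exact, Eq. (1) |
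| Reflection | $<9\times10^{-5}$ | proved, Eq. (23) |
| Transmission past the sensor | $3\times10^{-5}$ | estimate |
| Beam tails at the leads | $1\times10^{-5}$ | estimate |
| Slab propagation | $5\times10^{-5}$ | estimate |
| Total | $1.8\times10^{-4}$ | |

With unit internal efficiency, as in Ref. [2], the predicted on-chip efficiency is 99.98 %.

### 4.3 Number resolution estimates

Swordy *et al.* [17] measured a resolution of 54 meV FWHM at 0.8 eV. Their tungsten TES had an area of 360 µm² and $T_c=105$ mK, and lay on a solid substrate. In their noise model, one part of the variance scales with volume times $T_c^3$, and the other with absorbed energy.

We assume the same transition steepness and phonon retention. However the measured variance divides between the two parts, the $n$-photon resolution then obeys

$$\Delta E_n\le54\ \mathrm{meV}\times\max\left[\frac{L_yL_z}{360\ \mu\mathrm m^2}\left(\frac{T_c}{105\ \mathrm{mK}}\right)^3,\;n\right]^{1/2}. \tag{24}$$

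For the designs of Table 1 at 40 mK and $n\le10$, this is at most 203 meV. With Gaussian noise, the probability of assigning the wrong number is below $4\times10^{-6}$.

The tungsten parameters of Ref. [2] are $\sigma=5\times10^6\ \Omega^{-1}\mathrm m^{-1}$ and $\Sigma=0.4\ \mathrm{nW\,\mu m^{-3}K^{-5}}$. With these, Eq. (20) permits $\alpha_T$ up to about 330 for the largest sensor. The reference device has $\alpha_T=205$.

The predicted probability of counting ten photons correctly is 99.8 %. Even with perfect number resolution, efficiencies of 88 %, 98.9 % and 99.73 % would limit this probability to 28 %, 90 % and 97.3 %.

Equation (24) is a large extrapolation in area. As a check, the noise of the 1600 µm³ sensor of Ref. [14] implies an rms resolution of 40 meV in deposited energy. If only 36 % of the photon energy were retained, as for tungsten on bare silicon [17], that noise alone would give a misassignment probability near $3\times10^{-4}$.

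## 5. Conclusions

Oblique incidence removes radiative loss from the front edge of an on-chip absorber and changes the edge loss from linear to quadratic in the coupling strength. For a conducting half-plane above a silicon slab, we have proved an absorption of at least 99.991 %. The resulting single-sensor design has a predicted efficiency of 99.98 %, compared with measured values of 88 % for on-chip TESs [2] and 99.73 % for on-chip click detectors [6].

This is a prediction, and it does not establish an experimental record. The reflection bound uses the sheet model, which is approximate for a 20 nm film. Edge roughness, film granularity and non-Gaussian noise are not included. The sensor accepts one polarization, and it is colder and slower than that of Ref. [2]; the comparable device of Ref. [14] has a bandwidth of 2.6 kHz.

The efficiency also refers to light already in the slab. A circuit built from channel waveguides needs a beam expander, whose loss must stay below about 0.05 dB to exceed 98.9 %, and below about 0.01 dB to exceed 99.73 %. Because Eq. (23) holds for any beam in the angular range, the expander need not produce a particular mode shape.
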